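# Generalized-lush spaces: classification in dimension three and the limits of polyhedrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadets and Zavarzina proved that finite-dimensional generalized-lush (GL) spaces are polyhedral and that there are exactly two GL-planes. We classify the three-dimensional GL-spaces. They form five one-parameter families and four further spaces, and their unit balls have at most 14 facets. In dimension n we prove the bound $3^n-1$. In contrast, every real Banach space has an equivalent GL-norm. We also give an explicit criterion for an absolute sum to preserve the GL property.

## 1. Known and new results

All spaces are real and nonzero. For $f\in S_{X^*}$ put $S(f,\varepsilon)=\{x\in B_X:f(x)\ge1-\varepsilon\}$. Following Tan, Huang and Liu [THL], a Banach space $X$ is a *GL-space* if for all $x\in S_X$ and $\varepsilon>0$ there is a slice $S=S(f,\varepsilon)$ containing $x$ such that
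$$\operatorname{dist}(y,S)+\operatorname{dist}(-y,S)<2+\varepsilon\qquad(y\in S_X).$$

The class was introduced to study Tingley's problem. A general solution of that problem has since been announced [O], and we do not use it. Stability and separable determination of the class are studied in [THL, H, C, ZT]. The strongest structural results we know of are those of Kadets and Zavarzina [KZ]:

- The unit ball of a finite-dimensional GL-space is a polytope. No bound on the number of facets is stated. Their Rogers–Shephard argument, applied to the cones over the facets, gives $2n\binom{2n-2}{n-1}$, which has order $\sqrt n\,4^n$.
- The unit ball of a two-dimensional GL-space is a parallelogram or an affinely regular hexagon.
- The absolute norms whose sums preserve the GL property are described by a condition called GL-monotonicity (see Section 7).

Our main result is the following. Write $\varphi=(1+\sqrt5)/2$.

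**Theorem 1.** *A three-dimensional space is a GL-space if and only if it is isometric to one of the following. No two spaces in the list are isometric.*

$$
\begin{array}{lllc}
\text{space}&\text{norm of }(x,y,z)&\text{parameter}&\text{facets}\\ \hline
\ell_\infty^3&\max(|x|,|y|,|z|)&&6\\
\mathsf A_t&\max(|x|,|y|,|z|,|x+y+tz|)&0\le t\le1&8\\
\mathsf B_t&\max(|x|,|y|,|z|,|x+ty+tz|)&\frac12\le t<1&8\\
\mathsf C_t&\max(|x|,|y|,|x-y|,|z|,|z+tx+(1-t)y|)&0\le t\le\frac12&10\\
\mathsf P&\max_j|x\cos\frac{2\pi j}5+y\sin\frac{2\pi j}5+z|&&10\\
\mathsf D_t&\max(|x|+|y|,\ \frac12|x|+t|y|+|z|)&\frac12\le t\le1&12\\
\mathsf R&\max(|x|+|y|,\ |y|+|z|,\ |z|+|x|)&&12\\
\mathsf I&\max(|x|+\varphi|y|,\ |y|+\varphi|z|,\ |z|+\varphi|x|)&&12\\
\mathsf E_t&\max\big(|z|,\ \frac12|z|+\max(|x|,|y|,|x+y+tz|)\big)&0\le t\le\frac12&14
\end{array}
$$

The unit balls of $\mathsf R$ and $\mathsf I$ are the rhombic and the regular dodecahedron.

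The next two theorems make the polyhedrality theorem quantitative and show that it has no isomorphic counterpart in infinite dimensions.

**Theorem 2.** *The unit ball of an n-dimensional GL-space has at most $3^n-1$ facets.*

For even $n$, the $\ell_1$-sum of $n/2$ hexagonal planes is a GL-space with $6^{n/2}$ facets, so exponential growth is necessary. The exact maximum is 14 for $n=3$. We do not determine it for $n\ge4$.

**Theorem 3.** *Every Banach space has an equivalent GL-norm.*

In particular, there are infinite-dimensional reflexive GL-spaces. By [L2], such spaces are not polyhedral under any equivalent norm.

Let $E$ be $\mathbb R^n$ with an absolute norm satisfying $\|e_k\|=1$ for all $k$. It is *GL-respecting* if every $E$-sum of GL-spaces is a GL-space.

**Theorem 4.** *$E$ is GL-respecting if and only if $E$ is a GL-space and $\operatorname{ext}B_{E^*}\subset\{0,\pm1\}^n$.*

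The necessity of these conditions appears in [KZ]. Their sufficiency is new.

## 2. A dual criterion

In Sections 2–5, $X$ is finite-dimensional, $Q=B_{X^*}$ and $V=\operatorname{ext}Q$. We regard elements of $X$ as linear forms on $X^*$. Unless stated otherwise, a *face* is a proper face of $Q$.

We use one result from [KZ, Lemmas 2.4 and 2.6, Theorem 2.8]: $X$ is a GL-space if and only if $Q$ is a polytope and

> **(KZ)** for all $f\in V$ and $y\in B_X$ there is $u\in B_X$ with $u(f)=1$ and $\|u-y\|=1-y(f)$.

**Lemma 5.** *If $Q$ is a polytope, then $X$ is a GL-space if and only if*

> **(S)** *for every $f\in V$ and every face $G\not\ni f$ there is $v\in B_X$ with $v(f)=1$ and $v\le0$ on $G$.*

*It suffices to check (S) for facets $G$. In dimension three it also suffices to check it for the edges $G\not\ni f$ of the facets containing $f$.*

*Proof.* Assume (KZ), and choose $y\in B_X$ with $G=Q\cap\{y=1\}$. Then $v=(u-y)/(1-y(f))$ satisfies (S).

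Conversely, assume (S) and fix $f$ and $y$. Among the $u\in B_X$ with $\|u-y\|=u(f)-y(f)$, choose one maximizing $u(f)$. Suppose $u(f)<1$. Apply (S) to $G=Q\cap\{u=1\}$; if this set is empty, take any $v\in B_X$ with $v(f)=1$. Since $V$ is finite, $u+\varepsilon v\in B_X$ for small $\varepsilon>0$. Also
$$\|u+\varepsilon v-y\|\le u(f)+\varepsilon-y(f),$$
and evaluation at $f$ gives equality. This contradicts maximality, so (KZ) holds.

Facets suffice because a face missing $f$ lies in a facet missing $f$.

For the last claim, let $K_1$ be the union of the cones over the facets containing $f$, and $K_2$ the union of the cones over the other facets. The set $K_1\cap K_2$ is covered by the cones over the specified edges. By hypothesis, the open ball $U=f+\operatorname{int}Q$ misses it. As $U$ is connected and $f\notin K_2$, the ball $U$ misses $K_2$. Separating $U$ from $\operatorname{cone}G$ gives (S) for every $G\not\ni f$. ∎

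From now until the end of Section 4, $X$ is a GL-space. Condition (S) gives
$$\|f-h\|\ge1\quad\text{whenever } f\in V,\ h\in\operatorname{cone}G,\ f\notin G.\tag{1}$$

*Proof of Theorem 2.* By (1), distinct points of $V\cup\{0\}$ are at distance at least 1. We apply the classical packing argument. The open balls of radius $\frac12$ around these points are disjoint and lie in $\frac32Q$, so $|V|+1\le3^n$. The number of facets of $B_X$ is $|V|$. ∎

A *pair* is a set $\{f,g\}\subset V$ with $g\ne\pm f$. It is *short* if $\|f+g\|=2$, that is, if $f$ and $g$ lie on a common face. Otherwise it is *long*. Its *carrier* is the smallest face containing $p=(f+g)/\|f+g\|$.

**Lemma 6.** *Let $\{f,g\}$ be a pair with carrier $G$.*

*(a) $\|f+g\|\ge1$, and $[f,p]\cup[p,g]\subset\partial Q$.*

*(b) If $\lambda f+\mu g\neq0$, with $\lambda,\mu\ge0$, lies in the cone over a face containing neither $f$ nor $g$, then $\lambda=\mu$ and the pair is long.*

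*(c) If the pair is long, then $G\cap\operatorname{span}(f,g)=\{p\}$, and each of $G\cup\{f\}$ and $G\cup\{g\}$ lies in a facet. Moreover, there is $w\in B_X$ with*
$$w(f)=1,\qquad w(g)=-1,\qquad w|_G=0.$$
*In particular, $\{f,-g\}$ is short.*

*(d) If $G$ is a vertex, then $p=f+g$.*

*Proof.* (a) The inequality is (1) with $h=-g$. For $0\le s<1$, (1) shows that every face whose cone contains $f+sg$ contains $f$. Letting $s\to1$ gives $[f,p]\subset\partial Q$. The same applies to $g$.

(b) By (1), $\lambda\le\mu\le\lambda$. If the pair were short, the face would contain the midpoint of $[f,g]$, and hence $f$.

(c) By (a), $p$ is a vertex of the polygon $Q\cap\operatorname{span}(f,g)$. Since $p\in\operatorname{relint}G$, the plane meets $G$ only at $p$. A facet containing $[f,p]$ or $[p,g]$ contains $G$. Take $w$ from (S) for $f$ and $G$. Then $0\le1+w(g)=w(f+g)\le0$. Thus $w(g)=-1$ and $w(p)=0$, which forces $w|_G=0$.

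(d) Apply (1) to the vertex $p$ and $h=f/\|f+g\|$. This gives $\|f+g\|\le1$. ∎

The lemma describes the plane sections through two vertices:

> **(Sec)** The polygon $Q\cap\operatorname{span}(f,g)$ has the vertices $\pm f,\pm g$ and at most two more, which are parallel to $f+g$ or to $f-g$. If these belong to $V$, they are $\pm(f+g)$ or $\pm(f-g)$.

## 3. Facets in dimension three

Let $\dim X=3$. By Lemma 6(c), the carrier of a long pair $\{f,g\}$ is a vertex or an edge. If it is an edge $[a,b]$, we say that the pair *crosses* $[a,b]$. Then $f+g=\alpha a+\beta b$ with $\alpha,\beta>0$. The form $w$ is determined by the edge up to sign, since it has norm one and vanishes at $a$ and $b$.

We count parallelograms as trapezoids, and call the other trapezoids *proper*.

**Lemma 7.** *Let $A=Q\cap\{\xi=1\}$ be a facet. Let $q\in V\setminus(A\cup-A)$, with its sign chosen so that $\tau=\xi(q)\in[0,1)$.*

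*(a) $A$ is a triangle or a trapezoid.*

*(b) If $\tau=0$, the longest chords of $A$ parallel to $q$ are translates of $[0,q]$.*

*(c) If $\tau>0$, then $A$ has an edge $[a,b]$ that is crossed by $\{q,g\}$ for every other vertex $g$ of $A$. In this case $A$ is not a parallelogram.*

*Proof.* Let $g$ be a vertex of $A$ for which $A\cap\operatorname{span}(g,q)$ is a nondegenerate segment. This segment is a side of the section and contains neither $q$ nor $-q$. By Lemma 6 it is $[g,p]$, where $p=(g+\sigma q)/\|g+\sigma q\|$, $\sigma=\pm1$, and $\{g,\sigma q\}$ is long. Since $\xi(p)=1$,
$$1\le\|g+\sigma q\|=1+\sigma\tau.\tag{2}$$

*Suppose $\tau>0$.* Then $\sigma=1$, and $p$ lies between $g$ and $q/\tau$. The point $q/\tau$ is in the plane of $A$ but outside $A$. By Lemma 6(d), $p$ is not a vertex, so $\{q,g\}$ crosses an edge of $A$.

Consequently the two supporting lines of $A$ through $q/\tau$ touch $A$ at single vertices $a,b$, and every other vertex is hidden from $q/\tau$. The visible part of the boundary is therefore the edge $[a,b]$, and $\{q,g\}$ crosses it for every other vertex $g$.

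Let $w$ be the form of this edge, with $w(q)=1$. All the other vertices lie on the line $w=-1$ in the plane of $A$, which is parallel to $[a,b]$. This proves (a) when $\tau>0$.

Suppose $A$ is a parallelogram with further vertices $g,g'$, where $g-a=g'-b$. Then
$$q+g=\alpha a+\beta b,\qquad q+g'=(\alpha-1)a+(\beta+1)b,$$
with $\alpha>1$ and $\beta>0$. The three vertices $-q,g,g'$ lie in $Q\cap\{w=-1\}$, which is thus a facet. The identity
$$(\alpha+\beta)(g-a)=-q+(\alpha-1)g+\beta g'$$
puts $g-a$ in the relative interior of this facet. So $\{g,-a\}$ is a long pair whose carrier is a facet, which is impossible.

*Suppose $\tau=0$.* By (2), every chord of $A$ through a vertex and parallel to $q$ is a point or a translate of $[0,q]$. Parametrize the lines parallel to $q$ by $s\in[s_0,s_1]$, and let $\ell(s)$ be the chord length in units of $q$. The function $\ell$ is concave and piecewise linear. Its interior breakpoints are exactly the interior parameters of vertices. It equals 1 there, and equals 0 or 1 at $s_0$ and $s_1$. Hence $\max\ell=1$, proving (b). Let $\{\ell=1\}=[s',s'']$. All vertices have parameters in $\{s_0,s',s'',s_1\}$.

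Assume first that no diagonal of $A$ is parallel to $q$. Then each interior parameter carries at most one vertex. If $s'=s''$, there are three vertices. If $s'<s''$, there are four, and the two edges over $[s',s'']$ are parallel.

Otherwise there is a diagonal $[g,h]$ with $h=g+q$. Let $[h,h+d]$ be an edge of $A$, and take $v$ from (S) for $g$ and this edge. Since $v(h)=1+v(q)\ge0$, we have $v(h)=0$ and $v(d)\le0$. Thus $v(g-\varepsilon d)\ge1$ for $\varepsilon>0$. As $v$ is nonconstant on $A$, the point $g-\varepsilon d$ is not in $\operatorname{relint}A$.

So neither boundary ray of $\operatorname{cone}(h-A)$ is interior to $\operatorname{cone}(A-g)$. Both sectors contain $q$ in their interiors, whence $\operatorname{cone}(A-g)\subset\operatorname{cone}(h-A)$. By symmetry they are equal. Therefore $A$ lies in a parallelogram with diagonal $[g,h]$, and $s'=s''$. It follows that $A$ has four vertices, and equality of the sectors makes it a parallelogram. ∎

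For triangles, part (c) says:

> **(T)** If a vertex of $Q$ is a linear combination of the vertices of a triangular facet, with coefficient sum in $(0,1)$, then one coefficient is $-1$ and the other two are positive.

**Lemma 8.** *Suppose a plane $\Pi$ through $0$ meets $\partial Q$ in a union of edges. If $f\ne g$ are vertices strictly on the same side of $\Pi$, then $f-g\in\Pi$ and $\{f,-g\}$ is long. Hence the vertices on one side span a face parallel to $\Pi$.*

*Proof.* The cone generated by $f$ and $-g$ meets one of these edges. Apply Lemma 6(b). ∎

## 4. Proof of Theorem 1: the list is complete

Let $|V|=2m$. If $m=3$, then $X=\ell_\infty^3$.

### 4.1. The case m = 4

Write $V=\{\pm f_1,\dots,\pm f_4\}$, with $\sum c_if_i=0$ and $1=c_1\ge\dots\ge c_4\ge0$.

Suppose $c_i+c_j>c_k+c_l$, where $\{i,j,k,l\}=\{1,2,3,4\}$. There is a form equal to $-1$ at $f_k,f_l$ and to $(c_k+c_l)/(c_i+c_j)$ at $f_i,f_j$. It exposes the edge $[-f_k,-f_l]$, whose cone contains $c_if_i+c_jf_j$. Lemma 6(b) gives $c_i=c_j$.

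It follows that $c_1=c_2$, and that $c_3=c_4$ or $c_3=c_1$. So $c=(1,1,1,t)$ or $c=(1,1,t,t)$. In the second case $1\le\|f_1+f_2\|\le2t$. We obtain $\mathsf A_t$ or $\mathsf B_t$.

### 4.2. A facet A with k ≥ 5 vertices

By Lemma 7, $V\subset A\cup-A$, so the affine type of $A$ determines $X$. Let $f_i$, $i\in\mathbb Z_k$, be its vertices in order. Let $\theta_i$ be the exterior angles in some Euclidean metric. Call two vertices *antipodal* if they lie on distinct parallel supporting lines of $A$.

Suppose distinct vertices $f,f'$ are not antipodal. Then $\|f-f'\|<2$. No vertex of $Q$ lies in the central plane parallel to $A$, so $\{f,-f'\}$ crosses an edge $[c,-d]$, where $c,d$ are vertices of $A$. Its form $w$ equals 1 at $f,f'$ and 0 at $c,d$. Hence $[f,f']$ is an edge of $A$ parallel to $[c,d]$. By Lemma 6(c), each of $\{f,c,-d\}$ and $\{f',d,-c\}$ lies in a facet. So $[f,c]$ and $[f',d]$ are edges of $A$. We obtain two facts.

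1. Nonadjacent vertices are antipodal. Hence $\theta_{i-1}+\theta_i+\theta_{i+1}\ge\pi$ for all $i$, and summing gives $k\le6$.
2. If $\theta_i+\theta_{i+1}<\pi$, there is a norm-one form $w_i$ equal to 1 at $f_i,f_{i+1}$ and to 0 at $f_{i-1},f_{i+2}$.

The hypothesis of fact 2 holds for some $i$, because $4\pi<k\pi$. When it holds, $f_{i+3}$ lies beyond the chord $f_{i-1}f_{i+2}$, which is parallel to $f_if_{i+1}$. This gives $\theta_{i+1}+\theta_{i+2}<\pi$. So fact 2 applies to every $i$.

If $k=5$, choose affine coordinates with $f_0=(0,0)$, $f_1=(1,0)$, $f_4=(0,1)$. The parallelisms give $f_2=(r,1)$, $f_3=(1,r)$ and $r^2=r+1$, with $r>0$. Thus $A$ is affinely regular and $X=\mathsf P$.

If $k=6$, equality holds throughout fact 1, so opposite sides are parallel. After an affine map, $A$ is equiangular. Since $w_{i+3}=-w_i$, each main diagonal is midway between the sides parallel to it. Hence consecutive sides have equal length. So $Q$ is a regular hexagonal prism and $X=\mathsf D_1$.

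**From now on, $m\ge5$ and every facet has at most four vertices.** By Lemma 7, every facet is a triangle or a trapezoid.

### 4.3. Some facet is a proper trapezoid

Let its vertices be $a,b,f,f'$, with $f-f'=\delta(a-b)$ and $0<\delta<1$. The pair $\{f,-f'\}$ is long. It has the same carrier $G$ as $\{a,-b\}$.

We claim that $\{a,-b\}$ is short. Suppose it is long. If $G$ is a vertex, Lemma 6(d) gives $\delta=1$. So $G$ is an edge, and its form satisfies $w(f)=w(f')=1$ and $w(a)=w(b)=\pm1$. The vertices $f,-f',a,-b$ lie in the two facets at $G$, according to the sign of $w$.

- If $w(a)=1$, both legs $a-f$ and $b-f'$ are parallel to $G$.
- If $w(a)=-1$, both $f+b$ and $f'+a$ are parallel to $G$. The form defining the trapezoid equals 2 on both, so they are equal.

Each case gives $\delta=1$, and the claim follows.

Now $G$ contains the midpoint of $[a,-b]$, so $G=[a,-b]$. Thus Lemma 8 applies to $\operatorname{span}(a,b)$. Choose coordinates with $a=(1,1,0)$ and $b=(1,-1,0)$, such that the vertices on the side of $f$ span $T\times\{1\}$. Here $T$ is a polygon with $m-2\ge3$ vertices, and we identify it with this facet. By Lemmas 6 and 8, distinct vertices $g,g'$ of $T$ satisfy
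$$1\le\|g-g'\|_\infty<2.$$

The vertices $f$ and $-f'$ lie in the facets at $[a,-b]$. Hence $f$ maximizes, and $f'$ minimizes, the second coordinate on $T$. Using a shear and a reflection, we may assume
$$f'=(0,0),\qquad f=(0,h),\qquad T\subset[0,2)\times[0,h],\qquad1\le h<2.$$

The facet $T$ is not a proper trapezoid. Otherwise the claim, applied to its longer base, would contradict Lemma 8.

If $T$ is a parallelogram, it must be a rectangle $[0,l]\times[0,h]$. Lemma 7(b) with $q=(1,1,0)$ gives $\min(l,h)=1$. So $X=\mathsf D_t$ with $t=\max(l,h)/2$.

Suppose $T$ is a triangle with third vertex $r=(l,\eta)$. By reflection, assume $\eta\le h/2<1$, so that $l\ge1$. The longest chord in direction $(1,1)$ starts at $f'$. By Lemma 7(b), $(1,1)\in[f,r]$, which means $h-\eta=l(h-1)$. In particular $h-\eta<l$, so the longest chord in direction $(1,-1)$ starts at $f$. Hence $(1,h-1)\in[f',r]$, which means $\eta=l(h-1)$. These equations give
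$$\eta=h/2,\qquad l+\eta=2l\eta.$$
Apply (T) to the triangular facet with vertices $f,(1,1,0),(-1,1,0)$ and the identity
$$r=f+\tfrac{l-\eta}2(1,1,0)-\tfrac{l+\eta}2(-1,1,0).$$
The coefficient sum is $1-\eta\in(0,1)$, so $l+\eta=2$. Then $l\eta=1$ and $l=\eta=1$, a contradiction.

### 4.4. Some facet is a parallelogram, and none is a proper trapezoid

Take the parallelogram to be $[-\frac12,\frac12]^2\times\{\frac12\}$. By Lemma 7, $V$ consists of the points $(\pm\frac12,\pm\frac12,\pm\frac12)$ and a nonempty symmetric set $W$ on the boundary of the square $[-1,1]^2$ in the plane $z=0$. By (Sec), $|W|\le6$. The section of $Q$ by this plane is
$$\Sigma=\operatorname{conv}\big(W\cup[-\tfrac12,\tfrac12]^2\big).$$

Put $f_\pm=(\frac12,\pm\frac12,\frac12)$. The vertices of the face $x+z=1$ are $f_\pm$ and the points of $W$ with $x=1$. If there are two such points, this face is a parallelogram, so they differ by $(0,1)$.

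**Case $|W|=2$.** We may assume $W=\{\pm(1,\theta)\}$. The point $(\frac12,0)$ is interior to $\Sigma$. So the pair $\{f_+,(\frac12,-\frac12,-\frac12)\}$, whose sum is $(1,0,0)$, is long. No edge of $Q$ lies in $z=0$, so the carrier meets this plane in a vertex of $\Sigma$ on the $x$-axis. Hence $\theta=0$. Thus $V=\pm\{e,f_+,e-f_+,f_-,e-f_-\}$ with $e=(1,0,0)$, and $X=\mathsf C_0$.

**Case $|W|=4$.** Let $W=\{\pm a,\pm b\}$. By (Sec), if neither $a+b$ nor $a-b$ is parallel to a diagonal of the square, then
$$[-\tfrac12,\tfrac12]^2\subset\operatorname{conv}W.\tag{3}$$

Suppose two points of $W$ lie on one side of the square, say $(1,\theta\pm\frac12)$ with $|\theta|\le\frac12$. Then (3) applies and forces $\theta=0$. But now the face $y=\frac12$ has six vertices, which was excluded.

So we may write $a=(1,\theta)$ and $b=(\theta',1)$, with $|\theta|,|\theta'|<1$. The points $a,f_+,f_-$ span a facet, and
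$$b=\theta'a+(1-\theta\theta')(f_+-f_-).$$
If $\theta'\ne0$, (T) applied to $b$ or $-b$ gives $1-\theta\theta'=1$. Thus $\theta\theta'=0$, and by symmetry we may assume $\theta=0$. If $\theta'\neq0$, then (3) applies. It fails, because $\operatorname{conv}W=\{|y|+|x-\theta'y|\le1\}$. So $\theta'=0$. The map $(x,y,z)\mapsto(x+y,x-y,2z)$ now shows that $X=\mathsf R$.

**Case $|W|=6$.** Two points lie on one side, say $(1,\theta\pm\frac12)$ with $|\theta|\le\frac12$. Their sum is outside the square, so by (Sec) the remaining points are $\pm e$, where $e=(0,1,0)$. Put
$$c_1=(-\tfrac12,0,-\tfrac12),\qquad c_2=(-\tfrac12,0,\tfrac12),\qquad c_3=(1,\theta,0).$$
Then $V=\{\pm e,\pm c_i\pm e/2\}$ and $c_1+c_2+c_3=\theta e$. Hence $X=\mathsf E_{|\theta|}$.

### 4.5. All facets are triangles

Now the short pairs are exactly the edges.

**Suppose some plane through 0 contains six vertices.** By (Sec), the section is an affinely regular hexagon $H$, and its sides are edges of $Q$. By Lemma 8, the $m-3\ge2$ vertices on one side span an edge or triangle $T$ parallel to $H$.

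Let $f,g$ be distinct vertices of $T$, and put $u=f-g$. The corresponding half of $Q$ is $\operatorname{conv}(H\cup T)$. Hence some facet contains $[f,g]$ together with the intersection of $H$ with a supporting line parallel to $u$. This intersection must be a single vertex $d$.

Thus $u$ is parallel to no side of $H$, and hence to no vertex of $H$. Write $u=\alpha a+\beta b$, where $[a,b]$ is a side of $H$ and $\alpha,\beta>0$. Then $d=\pm(a-b)$, and we may assume $d=a-b$. Applying (T) to
$$(\alpha+\beta)a=f-g+\beta d$$
gives $\alpha+\beta=1$. So $u$ is interior to a side of $H$.

If $T$ were a triangle, $T-T$ would be the convex hull of six such points. It would contain no vertex of $H$, contrary to Lemma 7(b). Therefore $T=[f,g]$, and $X=\mathsf C_t$ with $t=\min(\alpha,\beta)$.

**Suppose no plane through 0 contains six vertices.** Let $[a,b]$ be an edge. By Lemma 6(b,c), a pair disjoint from $\{\pm a,\pm b\}$ whose cone meets $[a,b]$ consists of the two apexes of the triangles at $[a,b]$.

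Each of the $\binom{m-2}2\ge3$ planes spanned by such vertices meets $[a,b]$ or $[a,-b]$. So these two segments cannot both be edges. Together with Lemma 6(c), this shows that for every pair $\{a,b\}$ exactly one of them is an edge. Every vertex therefore has degree $m-1$. Euler's formula gives $m(m-1)=6m-6$, so $m=6$.

A vertex $f$ belongs to five long pairs. They cross five different edges, each opposite to $f$ in a triangle at $f$. So every edge $[a,b]$ is crossed by its two apexes $f,g$, and $\det(f,a,b)=-\det(g,a,b)$. Hence all facets have the same absolute determinant.

Take the vertices $a_1,a_2,a_3$ of a facet as a basis. The apexes across its edges are
$$b_i=-a_i+\sum_{j\ne i}\alpha_{ij}a_j,\qquad\alpha_{ij}>0,$$
and $V=\{\pm a_i,\pm b_i\}$. For $\{i,j,k\}=\{1,2,3\}$, the neighbours of $a_i$ in cyclic order are $b_k,a_j,a_k,b_j,-b_i$. Thus $a_i,b_j,-b_i$ span a facet, and its determinant gives
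$$\alpha_{ij}\alpha_{jk}+\alpha_{ik}=1.$$

Put $r=\alpha_{12}$, $s=\alpha_{23}$, $t=\alpha_{31}$. Three of these equations say that $\alpha_{13}=1-rs$, $\alpha_{21}=1-st$ and $\alpha_{32}=1-tr$. The other three then give
$$s+t=t+r=r+s=1+rst.$$
So $r=s=t$ and $r^3-2r+1=0$. Since $0<r<1$, all $\alpha_{ij}$ equal $1/\varphi$. The regular icosahedron satisfies the same relations, so $X=\mathsf I$.

## 5. Proof of Theorem 1: the listed spaces are GL and distinct

By inspection, the forms obtained by expanding the absolute values in each formula are exactly the vertices of $Q$. We verify (S). The affinely regular hexagon satisfies (S): use the forms of the two sides at the given vertex.

**The spaces $\mathsf A_t$ and $\mathsf B_t$.** Here $X\cong\{y\in\ell_\infty^4:\sum c_jy_j=0\}$, with $c=(1,1,1,t)$ or $(1,1,t,t)$. By symmetry, let the vertex be the $i$-th coordinate, and let $y\in S_X$ with $y_i<1$ expose $G$. If $c_i=0$, take $v=e_i$.

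Otherwise let $R=\{j\ne i:y_j>-1\}$ and $\rho=\sum_{j\in R}c_j$. The relation $\sum c_jy_j=0$ gives
$$c_i+\rho>\tfrac12\sum_j c_j\ge1+t.$$
So $\rho>t$. In both families a subset sum exceeding $t$ is at least 1, hence $\rho\ge c_i$. Take $v_i=1$, $v_j=-c_i/\rho$ for $j\in R$, and $v_j=0$ otherwise.

**The spaces $\mathsf C_t$.** Here $V=\pm\{a,b,a-b,f,g\}$, with $u=f-g=ta+(1-t)b$. Let $H$ be the hexagon with vertices $\pm a,\pm b,\pm(a-b)$. Let $z$ vanish on $H$ and equal 1 at $f,g$. Since $\|u\|=1$, no face has vertices on both sides of $H$. So we may assume $z\ge0$ on $G$. Let $h\notin G$ be a vertex.

- If $z(h)=-1$, take $v=-z$.
- If $h\in H$, take the form given by (S) for the hexagon, and extend it so that $\max(v(f),v(g))=0$. Its norm remains one because $|v(u)|\le1$.
- If $z(h)=1$ and $G\subset H$, take $v=z$.
- If $h=f$ and $g\in G$, the form $y$ exposing $G$ has $y(u)<0$. From $a=u+(1-t)(a-b)$ and $b=u-t(a-b)$ we get $a,b\notin G$. Take $v(a)=v(b)=v(f)=1$ and $v(g)=0$.
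- If $h=g$ and $f\in G$, argue in the same way with $-a,-b$.

**The spaces $\mathsf D_t$.** The facets of $Q$ lie in the planes $\pm z=1$, $\pm x\pm z/2=1$ and $\pm y\pm(1-t)z=1$. Up to symmetry there are two vertices to consider.

For $(1,1,0)$, use $x\mp z/2$ on the facets $z=\pm1$. Every other facet missing this vertex lies in $x\le0$ or $y\le0$, and there we use $x$ or $y$.

For $(\frac12,t,1)$, use $z$ on the facets in $z\le0$. Use $x+z/2$ on the facet $-x+z/2=1$, and $y/(2t)+z/2$ on the facet $-y+(1-t)z=1$.

**The spaces $\mathsf E_t$.** Write $V=\{\pm e,\pm c_i\pm e/2\}$, with $c_1+c_2+c_3=te$. Condition (KZ) passes to the limit as $t\to\frac12$, so assume $t<\frac12$.

Let $y\in S_X$ expose $G$, and put $r=1-|y(e)|/2\ge\frac12$. Then $|y(c_i)|\le r$ for all $i$. No two of these values can both equal $r$, or both equal $-r$, since that would give $2r\le r+t$. So for some $i\ne j$, the vertices of $G$ are among
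$$\pm e,\qquad c_i\pm e/2,\qquad-c_j\pm e/2.$$
Define norm-one forms $v_\pm$ by $v_\pm(e)=1$ and $v_\pm(c_i)=-v_\pm(c_j)=\pm\frac12$.

By central symmetry, the given vertex outside $G$ is $e$ or $c+e/2$, where $c\in\{\pm c_1,\pm c_2,\pm c_3\}$.

- For $e$, use $v_-$.
- For $c+e/2$ with $c-e/2\notin G$, project along $e$ and use (S) for the resulting hexagon.
- For $c+e/2$ with $c-e/2\in G$, we have $y(e)<0$ and $c\in\{c_i,-c_j\}$. The vertices of $G$ are then among $-e$, $c_i-e/2$, $-c_j-e/2$. Use $v_+$.

**The spaces $\mathsf R$, $\mathsf I$ and $\mathsf P$.** We use the last part of Lemma 5.

For $\mathsf R$, the polytope $Q$ is the cuboctahedron, which is edge-transitive. The form $(x-y-z)/2$ vanishes on the edge $[(1,1,0),(1,0,1)]$ and takes only the values $0,\pm1$ on $V$. It therefore equals $\pm1$ at the other vertices of the two adjacent facets.

For $\mathsf I$, the polytope $Q$ is the icosahedron. The norm-one form $x/\varphi$ vanishes on the edge with ends $(0,\pm1,\varphi)$ and equals $\pm1$ at its apexes $(\pm\varphi,0,1)$.

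For $\mathsf P$, the polytope $Q$ is, up to a linear map, the antiprism obtained by deleting two opposite vertices of the icosahedron. The same forms handle its triangles. For a pentagonal facet $f_0,\dots,f_4$, the form of the icosahedral edge $[f_1,-f_3]$ equals 1 at $f_0$ and vanishes at $f_1,f_3$. It is therefore nonpositive on $[f_1,f_2]$ and $[f_2,f_3]$. Its mirror image handles $[f_3,f_4]$.

**The spaces are distinct.** Isometric spaces have linearly equivalent polytopes $Q$, so we compare spaces with the same $m$.

- For $m=4$, the absolute values of the coefficients of the unique linear relation distinguish the spaces.
- For $m=5$, each $\mathsf C_t$ has six vertices in a central plane, whereas $\mathsf P$ does not. The absolute determinants of the ten triples of vertices modulo sign are $0$, $t$, $1-t$ and seven 1's. Their ratios determine $t$.
- For $m=6$, $\mathsf D_t$ with $t<1$ has proper trapezoids with base ratios $\frac12$ and $t$, and $\mathsf D_1$ has hexagonal facets. The cuboctahedron and icosahedron have neither, and differ from each other.
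- For $m=7$, 24 of the 35 absolute determinants equal 1, and the largest is $\frac32+t$. Their ratio determines $t$.

This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

The hypothesis of the next lemma is Lindenstrauss' property β [L1] with constant $1/3$.

**Lemma 9.** *Suppose $\|x\|=\sup_a|f_a(x)|$, and there are vectors $e_a$ with $f_a(e_a)=1$ and $|f_b(e_a)|\le\frac13$ for $b\ne a$. Then $X$ is a GL-space.*

*Proof.* Fix $a$ and $y\in B_X$. Put
$$t=f_a(y),\qquad\mu=\frac{1-t}{3-t},\qquad u=(1-\mu)y+3\mu e_a.$$
Then $f_a(u)=1$. For $b\ne a$ we have $|f_b(u)|\le1$ and $|f_b(u-y)|\le2\mu\le1-t$. So $y$ is within distance $1-f_a(y)$ of $F_a=B_X\cap\{f_a=1\}$. Consequently
$$\operatorname{dist}(y,F_a)+\operatorname{dist}(-y,F_a)\le2.$$
Every $x\in S_X$ lies in some slice $S(\pm f_a,\varepsilon)$, which contains $\pm F_a$. ∎

Partington [P] showed that every Banach space can be renormed to have property β. Finet, Martín and Payá [FMP] obtained small constants for spaces with a long biorthogonal system. We follow their idea of perturbing a biorthogonal system by norming functionals, and add an averaging step that makes their hypothesis unnecessary.

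In finite dimensions, take the $\ell_\infty$-norm. So let $X$ be infinite-dimensional. Call a bounded set $H\subset X^*$ *norming* if $\sup_{h\in H}|h(x)|$ is an equivalent norm. Choose a norming $H\subset B_{X^*}$ of the least possible cardinality $\kappa$. Then $\kappa$ is infinite.

We construct $x_\alpha\in S_X$ and $g_\alpha\in4B_{X^*}$, for $\alpha<\kappa$, such that
$$|g_\alpha(x_\beta)-\delta_{\alpha\beta}|\le\tfrac1{16}.$$
At stage $\alpha$, let $Y=\overline{\operatorname{span}}\{x_\beta:\beta<\alpha\}$. There is $H_\alpha\subset B_{X^*}$ with $\sup_{h\in H_\alpha}|h(y)|\ge\|y\|/2$ on $Y$, which is finite if $\alpha$ is finite and has cardinality at most $|\alpha|$ otherwise.

The bounded set $H_\alpha\cup\{g_\beta:\beta<\alpha\}$ has cardinality less than $\kappa$, so it is not norming. Choose a unit vector $x_\alpha$ at which all its members have modulus at most $\frac1{16}$. For $y\in Y$,
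$$\|x_\alpha-y\|\ge\max\big(1-\|y\|,\ \tfrac12\|y\|-\tfrac1{16}\big)\ge\tfrac14.$$
By Hahn–Banach there is $g_\alpha\in4B_{X^*}$ with $g_\alpha|_Y=0$ and $g_\alpha(x_\alpha)=1$. This completes the construction.

Reindex the system by $H\times\{1,\dots,16\}$, and put
$$f_{h,i}=g_{h,i}-\frac1{16}\sum_{j=1}^{16}g_{h,j}+\frac h{16}.$$
These functionals are uniformly bounded, and $\sum_if_{h,i}=h$. So $\sup_a|f_a(x)|$ is an equivalent norm. Moreover,
$$|f_a(x_b)-\delta_{ab}|\le\tfrac1{16}+\tfrac2{16}+\tfrac1{16}=\tfrac14.$$
Lemma 9 applies to the new norm with $e_a=x_a/f_a(x_a)$. ∎

## 7. Proof of Theorem 4

**Necessity.** Taking all summands equal to $\mathbb R$ shows that $E$ is a GL-space. Let $d\ge0$ be an extreme point of $B_{E^*}$ with $d_k>0$. As in [KZ], we test with the hexagonal plane. Take it as the $k$-th summand, and take $\mathbb R$ for the others.

Let $h,h'$ be adjacent vertices of the dual hexagon. Replacing the coordinate $d_k$ by $d_kh$ or $d_kh'$ gives two extreme points of the dual ball of the sum. Their distance is $d_k$, so (1) gives $d_k=1$.

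**Sufficiency.** Let $X$ be the $E$-sum of GL-spaces $X_k$. Fix $x\in S_X$ and $\varepsilon>0$, and write $x_k=\|x_k\|\hat x_k$ with unit vectors $\hat x_k$. Choose an extreme point $\mathbf 1_D$ of $B_{E^*}$ with $\sum_{k\in D}\|x_k\|=1$.

For $k\in D$, choose a slice $S_k=S(f_k,\varepsilon)\ni\hat x_k$ as in the definition of a GL-space. The functional $f(y)=\sum_{k\in D}f_k(y_k)$ has norm one, and $x\in S(f,\varepsilon)$.

Let $y=(a_k\hat y_k)\in S_X$, with $a_k\ge0$ and $\|\hat y_k\|=1$. By (KZ) for $E$, there is $b\in B_E$ with
$$\sum_{k\in D}b_k=1,\qquad\|b-a\|_E=\sum_{k\in D}(b_k-a_k).$$
Since the norm is absolute, $\|b-a\|_E\ge\sum_{k\in D}|b_k-a_k|$. Hence $b_k\ge a_k$ on $D$.

For $k\in D$, choose $u_k^\pm\in S_k$ with $\|u_k^+-\hat y_k\|+\|u_k^-+\hat y_k\|<2+\varepsilon$. Define $z_k^\pm=b_ku_k^\pm$ for $k\in D$, and $z_k^\pm=\pm b_k\hat y_k$ otherwise. Then $z^\pm\in S(f,\varepsilon)$, and
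$$\|z^\pm\mp y\|\le\|b-a\|_E+\sum_{k\in D}a_k\|u_k^\pm\mp\hat y_k\|.$$
Adding these inequalities and using $\|b-a\|_E=1-\sum_{k\in D}a_k$ gives $\|z^+-y\|+\|z^-+y\|<2+\varepsilon$. ∎

**Remark.** Theorems 1 and 4 show that $\mathsf R$ is GL-respecting. This calls for a correction to the characterization in the arXiv version of [KZ].

For an extreme point $\mathbf 1_D$, GL-monotonicity as defined there requires the following. Given $0\le a\in S_E$ and $z\in B_E$ with $0\le z_k\le a_k$ on $D$, there is $b\in S_E$ with $b_k\ge a_k$ on $D$, $\sum_Db_k=1$ and $\|b-z\|=1-\sum_Dz_k$.

In $\mathsf R$, take $D=\{1,2\}$, $a=e_1$ and $z=e_3$. Then $b=e_1$ is forced, and $\|b-z\|=2\ne1$. So $\mathsf R$ is not GL-monotone in this sense. The necessity proof in [KZ] uses $0\le z_k\le a_k$ for all $k$, not only for $k\in D$.
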